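\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[subsection]
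\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Flat projective structures on semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the left-invariant flat projective structures on complex semisimple Lie groups. Apart from three castling classes of Sato and Kimura, they all come from the determinant by castling and dualization; in particular, only simple factors of type $A$ occur.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flat projective structures}
Let $G\ne\{1\}$ be a simply connected complex semisimple group. We call a $G$-module $V$ {\em \'etale} if $\dim V=\dim G+1$ and $G$ has an open orbit in $\PP(V)$. The orbit map then induces a left-invariant flat holomorphic projective structure on $G$, and every such structure arises in this way~\cite{Ag,Ka}. The same modules govern the left-invariant affine structures on reductive groups with one-dimensional center~\cite{Ba,BG,YZ}. They also describe the Lagrangian orbits with finite stabilizer of compact semisimple groups in projective spaces~\cite{BeG}.

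The simple groups with such a structure were found by Agaoka, Urakawa and Elduque~\cite{Ag,Ur,El}, see also~\cite{Ba}. Kato~\cite{Ka} settled the case of an irreducible $V$ by means of the tables of Sato and Kimura~\cite{SK}, and pointed out that the problem is open for general semisimple groups. No such tables exist for reducible modules. Burde and Globke~\cite{BG} excluded the groups $S\times\dots\times S$ with $S$ simple and at least two factors. For reductive groups with a large center, all symplectic and orthogonal factors do occur~\cite{BGM}.

\subsection{Castling and dualization}
Let $A,V'$ be modules over a semisimple group $G'$, and let $E,E'$ be nonzero vector spaces with $\dim E+\dim E'=\dim A$. {\em Castling}~\cite{SK} interchanges
\[
G'\times\SL(E)\curvearrowright\Hom(A,E)\oplus V'
\quad\text{and}\quad
G'\times\SL(E')\curvearrowright\Hom(E',A)\oplus V'.
\]
It takes \'etale modules to \'etale ones. The case $\dim E=1$ is allowed, so it may create new simple factors. {\em Dualization} replaces one irreducible summand by its dual. It need not preserve the \'etale property.

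\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
 & $G$ & $V$ & degree of the invariant\\ \hline
1 & $\SL_2$ & $S^3\C^2$ & $4$\\
2 & $\SL_3\times\SL_2$ & $S^2\C^3\otimes\C^2$ & $12$\\
3 & $\SL_5\times\SL_4$ & $\Lambda^2\C^5\otimes\C^4$ & $40$\\
4 & $\SL_k$, $k\ge2$ & $(\C^k)^{\oplus k}$ & $k$
\end{tabular}
\caption{Basic \'etale modules}\label{tab}
\end{table}

\subsection{Classification}
The irreducible \'etale modules form the castling classes of rows 1--3 of Table~\ref{tab}. We prove that every reducible one is obtained from row~4 by castlings and dualizations. We also give an elementary numerical recursion which singles out the \'etale modules among those so obtained, see Theorem~\ref{main}.

The proof has two parts. In \S\ref{tensor} we treat sums of tensor products of defining modules of special linear groups. We pass to $T^*V$, where castling becomes the reflection functor of~\cite{CBH,Na} and can be applied to a factor acting through both $E$ and $E^*$. We then lower the dimensions as far as possible, in the spirit of Katz's algorithm~\cite{Kz}. The index argument of~\cite{AVE} and a dimension count show where this process stops. In \S\ref{other} we exclude all other modules by studying the moment map of a larger group.

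\section{\'Etale modules}

\subsection{Generalities}
Fix a maximal compact subgroup $K\subset G$ and a $K$-invariant positive Hermitian form on $V$, linear in the first argument. A vector $v\ne0$ is {\em balanced} if $\langle\fg v,v\rangle=0$. If $N=\dim V=\dim G+1$, choose a basis $X_1,\dots,X_{N-1}$ of $\fg$ and put $\Delta(v)=\det(X_1v,\dots,X_{N-1}v,v)$. The following facts are known, cf.~\cite{Ba,BeG,GMS}.

\begin{lemma}\label{basic}
\textup{(1)} If $\dim V=\dim G+1$ and $\fk_v=0$ for some balanced $v$, then $V$ is \'etale.

Now let $V$ be \'etale.

\textup{(2)} $\C[V]^G=\C[f]$ for an irreducible $f$, and $\Delta=f^\kappa$. If $t\in\GL(V)$ commutes with $G$, then $\Delta(tv)=\det(t)\Delta(v)$.

\textup{(3)} The balanced vectors form one orbit of $\C^\times\times K$, on which $f\ne0$. If $v$ is balanced and $|v|^2=N$, then $d_v\log\Delta=\langle-,v\rangle$.

\textup{(4)} If $V$ is reducible, then $\kappa\ge2$.
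\end{lemma}

\begin{proof}
(1) The space $\fk v$ is isotropic, hence totally real. So $\fg v=v^\perp$.

(2) The open orbit of $\C^\times\times G$ is $\{\Delta\ne0\}$, and the irreducible factors of $\Delta$ are invariant. Any two nonconstant homogeneous invariants have proportional powers.

(3) The nonzero closed $G$-orbits are exactly those in $\{f\ne0\}$. So the first claim is the Kempf--Ness theorem~\cite{KN}. The two linear forms agree on $\fg v$ and on $v$.

(4) Let $p$ be the projection onto a proper nonzero summand. The fields $X_av$, $v$, $pv$ are tangent to $\{f=0\}$. By Cramer's rule $pv=\sum c_aX_av+c_0v$, where each $c_a\Delta$ is a form of degree $N$ divisible by $f$. If $\kappa=1$, the $c_a$ are constants. Then $p$ is a central element of $\fg\oplus\C$, hence a scalar.
\end{proof}

\subsection{Diagrams}\label{diagrams}
A {\em tensor module} is a module over $G=\prod_{j\in J}\SL(E_j)$ of the form
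\[
V=V_1\oplus\dots\oplus V_k,\quad k\ge2,\qquad
V_i=\bigotimes_jE_j^{\sigma_{ij}},\quad\sigma_{ij}\in\{0,\pm1\},
\]
where $E^{-1}=E^*$ and $E^0=\C$. The elements of $J$ are called {\em nodes}. We write $j\in i$, and say that $j$ lies on $V_i$, if $\sigma_{ij}\ne0$. Put
\[
n_j=\dim E_j\ge1,\qquad d_i=\dim V_i,\qquad F_j=\sum_{i\ni j}d_i/n_j.
\]
We allow ourselves to rename any $E_j$ as $E_j^*$.

\begin{defn}
A {\em diagram} is a tensor module with labels $s_j\in\mathbb Z$ on the nodes and $\zeta_i\in\mathbb R$, $\epsilon_i=\pm1$ on the summands. There are two {\em moves}.

(D) Replace $(V_i,\zeta_i,\epsilon_i)$ by $(V_i^*,-\zeta_i,-\epsilon_i)$ for one $i$.

(R) Suppose that $\sigma_{ij}=1$ for all $i\ni j$, that $F_j>n_j$, and that $\theta=\sum_{i\ni j}\zeta_i/n_j\ne0$. Castle at $j$, and put (for $i\ni j$)
\[
\begin{aligned}
n_j'&=F_j-n_j, & s_j'&=\sum_{i\ni j}\epsilon_i\prod_{l\in i,\,l\ne j}s_l-\sgn(\theta)s_j,\\
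\zeta_i'&=\theta d_i/n_j-\zeta_i,\qquad & \epsilon_i'&=\sgn(\theta)\epsilon_i.
\end{aligned}
\]

A diagram is {\em definite} if $|s_j|=n_j$ for all $j$, and the sign of $\epsilon_i\prod_{j\in i}s_j$ does not depend on $i$.

A diagram is {\em initial} if all $\zeta_i=1$, one node $0$ has $n_0=k$, all other nodes have $n_j=s_j=1$, and one of the following holds:

(I) $\sigma_{i0}=1$ for all $i$, and $s_0=\sum\epsilon_i$;

(II) $k=2$, $\sigma_{10}=-\sigma_{20}=\epsilon_1=\epsilon_2=1$, and $s_0\in\{0,2\}$.
\end{defn}

In both cases the underlying module is the one in row~4 of Table~\ref{tab}. The one-dimensional nodes may lie on arbitrary sets of summands.

\begin{thm}\label{main}
A $G$-module $V$ is \'etale if and only if it is of one of the following types:

\textup{(1)} $V$ is irreducible and lies in the castling class of one of the rows~1--3 of Table~\ref{tab};

\textup{(2)} $V$ is the tensor module of a definite diagram obtained from an initial one by moves.

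In case \textup{(2)} the stabilizer in $G$ of a general vector is trivial.
\end{thm}

The irreducible case is contained in~\cite[\S7]{SK}, see~\cite{Ka}. The reducible case is proved in \S\S\ref{tensor}--\ref{other}. Real structures can be complexified~\cite[\S3]{Ka}, so we obtain the following.

\begin{cor}
If a real or complex semisimple Lie group has a left-invariant flat projective structure, then all its simple factors are of type $A$.
\end{cor}

\begin{remark}
We do not know whether the dualizations in Theorem~\ref{main} can be avoided altogether. Nor do we determine which real forms occur.
\end{remark}

\subsection{Larger groups}
We need the following theorem of Ozeki and Koszul~\cite{Oz,Ko}. {\em Let a reductive Lie algebra $\fl$ be the vector space direct sum of subalgebras $\fa_1,\fa_2$, both reductive in $\fl$. Then $\fl$ is a direct sum of ideals $\mathfrak b_1,\mathfrak b_2$ such that the projections $\fa_i\to\mathfrak b_i$ are isomorphisms.}

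Let $V$ be \'etale. Suppose that the action extends to a simply connected semisimple group $\tilde G\supset G$, with a maximal compact subgroup $\tilde K\supset K$ acting unitarily. Fix a balanced $v$ with $|v|^2=N$, and define $\nu\in\tilde\fg^*$ by $\nu(X)=\langle Xv,v\rangle$. The orbit $Y=\tilde K\nu$ is a flag variety. Let $\fl\subset\tilde\fg$ be the stabilizer of $\nu$, let $\fg_\nu=\fg\cap\fl$, and let $\fm$ be the complexification of $\tilde\fk_{[v]}$. Recall that the {\em index} of $Y$ is the largest integer dividing its anticanonical class.

\begin{prop}\label{larger}
\textup{(1)} $\fl=\fg_\nu\oplus\fm$ as a vector space. Hence $\fg_\nu$ is isomorphic to an ideal of $\fl$. If $\nu\ne0$, its center has smaller dimension than that of $\fl$.

\textup{(2)} The orbit $K\nu\subset Y$ is Lagrangian. Hence the $G$-orbit of $\nu$ in $Y$ is open, with stabilizer Lie algebra $\fg_\nu$.

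\textup{(3)} $\nu$ is the anticanonical weight of $Y$. If $\nu\ne0$, then $\kappa$ divides the index of $Y$.
\end{prop}

\begin{proof}
(1) All vectors in $\tilde K_\nu v$ are balanced, so $\tilde K_\nu[v]\subset K[v]$. Moreover $\tilde\fk_{[v]}\subset\tilde\fk_\nu$ and $\fk_{[v]}=0$. This gives the decomposition. By the Ozeki--Koszul theorem the center of $\fg_\nu$ embeds into $\fl/[\fl,\fl]$. Its image is killed by $\nu$.

(2) The orbit $K[v]$ is Lagrangian in $\PP(V)$. So the tangent space $C$ of $\tilde K[v]$ is coisotropic, and the image of $\fk[v]$ in $C/C^\omega=T_\nu Y$ is Lagrangian.

(3) Let $\nu'$ be the sum of the roots that are positive on $\nu$. Then $-\nu'$ is the trace of $\tilde\fk_\nu$ on $T_\nu Y$, for any invariant complex structure compatible with the symplectic form. By (2) it vanishes on $\fk_\nu$, as does $\nu$. If $X\in\tilde\fk_{[v]}$ and $Xv=cv$, then the trace of $X$ on $T_{[v]}\PP(V)$ is $-Nc=-\nu(X)$. This space is the sum of $C^\omega\otimes_{\mathbb R}\C$, on which the trace is zero, and of $C/C^\omega$. So $\nu'(X)=\nu(X)$, and $\nu=\nu'$ by (1).

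Finally, let $\gamma$ be a cocharacter of a maximal torus of $\tilde K_\nu$. The loop $\gamma(e^{it})v$ consists of balanced vectors. By Lemma~\ref{basic}(3), the winding number of $f$ along it is $\nu(\gamma)/\kappa$. So $\nu/\kappa$ is integral.
\end{proof}

For flags with successive quotients of dimensions $m_1,\dots,m_r$, the index is the greatest common divisor of the numbers $m_a+m_{a+1}$.

\section{Tensor modules}\label{tensor}

\subsection{Rigid pairs}
Let $V$ be a tensor module. Let $T=(\C^\times)^k$ scale its summands, and put $\hat G=T\times\prod\GL(E_j)$. The groups $\hat G$ and $G\times T$ have the same image in $\GL(V)$. The {\em levels} of a point $m=(v,\xi)\in T^*V$ are the numbers $\zeta_i=\xi_i(v_i)$.

\begin{defn}
The pair $(V,m)$ is {\em rigid} if $\dim V=\dim G+1$, $\xi(\fg v)=0$, $\fg_m=0$, not all the levels vanish, and the orbit $\hat Gm$ is closed.

A {\em Hermitian structure} on it consists of nondegenerate, possibly indefinite, Hermitian forms on the $E_j$ such that $\xi_i=c_i\langle-,v_i\rangle$ for the induced forms on the $V_i$ and some $c_i\in\mathbb R^\times$. It defines a diagram: the $\zeta_i$ are the levels, $\epsilon_i=\sgn c_i$, and $s_j$ is the signature of $E_j$ (the number of positive squares minus the number of negative ones).
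\end{defn}

\begin{lemma}\label{definite}
$V$ is \'etale if and only if some rigid pair $(V,m)$ has a Hermitian structure with a definite diagram.
\end{lemma}

\begin{proof}
If $V$ is \'etale, take positive forms, a balanced $v$, and $\xi=\langle-,v\rangle$. The orbit $\hat Gm$ is closed by~\cite{KN}. Conversely, a definite structure gives a positive form on $V$ with $\xi=\pm\langle-,v\rangle$, and Lemma~\ref{basic}(1) applies.
\end{proof}

\begin{lemma}\label{torus}
For a rigid pair, the stabilizer $\fs\subset\fg\oplus\ft$ of $m$ is the Lie algebra of a torus of dimension $k-1$. As $\fs$-modules,
\begin{equation}\label{star}
V\oplus V^*\simeq(\fg\oplus\C)^{\oplus2}.
\end{equation}
\end{lemma}

\begin{proof}
The moment map of $G\times T$ takes a central value at $m$, so the orbit of $m$ is isotropic. If $(h,x)\in\fs$, then $\sum\zeta_ix_i=\xi((h+x)v)=0$. As $\fg_m=0$, the algebra $\fs$ embeds into this hyperplane of $\ft$. So the orbit has dimension at least $\dim G+1=\dim V$. Hence it is Lagrangian, with tangent space $\fg\oplus\C$, and $\dim\fs=k-1$. The stabilizer is reductive because the orbit is closed.
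\end{proof}

\subsection{Reflections}
The substitution $(v_i,\xi_i)\mapsto(\xi_i,-v_i)$ takes rigid pairs to rigid pairs and realizes the move (D). Fix a node $j$. After dualizations, the summands on which it lies form a module $\Hom(A,E_j)$, where $A=\bigoplus_{i\ni j}A_i$ has dimension $F_j$. The point $m$ gives maps $x\colon A\to E_j$ and $y\colon E_j\to A$. The composition $xy$ is the moment map of $\GL(E_j)$, so it is a scalar $\theta_j$. Given a Hermitian structure, we multiply the form on each $A_i$ by $c_i^{-1}$. Then $y=x^*$.

Suppose that $\theta_j\ne0$. Then $A=\im y\oplus\ker x$. As in~\cite{CBH,Na}, let $x'$ be the inclusion of $E_j'=\ker x$ into $A$, and define $y'\colon A\to E_j'$ by $x'y'=\theta_j-yx$. The {\em reflection} at $j$ replaces $(x,y)$ by $(x',y')\in T^*\Hom(E_j',A)$.

\begin{lemma}\label{reflect}
Let $(V,m)$ be rigid and $\theta_j\ne0$.

\textup{(1)} If $F_j>n_j$, the reflected pair is rigid. The stabilizers $G_m$ and $\fs$ of the two pairs are isomorphic, compatibly with their action on the other nodes. Hermitian structures correspond to each other, and their diagrams are related by the move \textup{(R)}.

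\textup{(2)} If $F_j=n_j$, then $j$ lies on all the summands, $n_j=k$, and all other nodes are one-dimensional.
\end{lemma}

\begin{proof}
(1) The number $n_jF_j-n_j^2$ does not change, so neither does $\dim V-\dim G$. The moment map of $\GL(A)$ changes from $-yx$ to $\theta_j-yx$, and $y'x'=\theta_j$. This gives the conditions on the moment map and the formula for the new levels. The varieties $\{xy=\theta_j\}$ and $\{y'x'=\theta_j\}$ are principal bundles, for $\GL(E_j)$ and $\GL(E_j')$, over the same variety of decompositions of $A$. This gives the claims about stabilizers and closed orbits. Finally, the decomposition of $A$ is orthogonal, the form on $\im y$ is $\theta_j$ times that on $E_j$, and $c_i'=\theta_j/c_i$.

(2) Here $yx$ is a scalar. Let $V'$ be the sum of the other summands, $G'$ the product of the other factors, and $m'$ the component of $m$ in $T^*V'$. Then $\dim V'=\dim G'$, the moment map of $G'$ vanishes at $m'$, we have $\fg'_{m'}=0$, and the orbit of $m'$ under $G'\times T$ is closed. This orbit is isotropic, so it equals $G'm'$ and is Lagrangian. Its tangent space is therefore the kernel of the differential of the moment map of $G'$, which contains $m'$. Thus the orbit is a closed cone, so $m'=0$. Hence $G'=\{1\}$ and $V'=0$.
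\end{proof}

\subsection{Degenerate nodes}
A node $j$ of a rigid pair is {\em degenerate} if $n_j\ge2$, $\theta_j=0$ and $\ker y\ne0$.

\begin{lemma}\label{degen}
If $\theta_j=0$, then $E_j=\im x\oplus\ker y$. If $j$ is degenerate, then $\dim\ker y=1$ and $F_j=2n_j-2$, and $A$ has signature $0$ in any Hermitian structure. Two degenerate nodes never lie on the same summand.
\end{lemma}

\begin{proof}
The group $\GL(E_j)$ is normal in $\hat G$, so its orbit through $(x,y)$ is closed. This means that $E_j=\im x\oplus\ker y$. Since $\fsl(\ker y)$ fixes $m$, we have $\dim\ker y\le1$.

Let $j$ be degenerate. The projection $\lambda_j$ of $E_j$ onto $\ker y$ acts as an element of $\fs$. Its eigenvalue $1$ has multiplicity $F_j$ on the left of~\eqref{star} and $2(n_j-1)$ on the right. The isotropic subspace $\im y\subset A$ thus has half the dimension. For two degenerate nodes $j,j'$, no weight of $\fg$ is nonzero on both $\lambda_j$ and $\lambda_{j'}$. By~\eqref{star} the same holds for $V$.
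\end{proof}

We call a rigid pair {\em initial} if it is as in Lemma~\ref{reflect}(2), or if $k=2$ and its only node of dimension $>1$ is a degenerate node of dimension $2$. After dualizations and real rescalings of $\xi$ and of the forms, the diagrams of Hermitian structures on these pairs are exactly the initial diagrams. Indeed, in the first case $x$ is an isometry up to the factor $\theta_j$, which gives (I). In the second case the form on $\ker y$ is arbitrary, which gives (II).

\subsection{Minimal pairs}\label{minimal}
Consider all the rigid pairs obtained from a given one by dualizations and reflections. We work under one of two assumptions. Either none of these pairs is initial, or we fix a {\em frozen} node $j_0$ with $n_{j_0}\ge2$ and never reflect at it. The second variant is used only in \S\ref{end}. In both variants Lemma~\ref{reflect} allows us to reflect at every node $j\ne j_0$ with $\theta_j\ne0$.

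Choose a pair with the smallest $\sum n_j$. Let $D$ be the set of its degenerate nodes other than $j_0$. Put $\bar E_j=\im x$ for $j\in D$, and $\bar E_j=E_j$ otherwise. These spaces define a tensor module $\bar V$ over a group $\bar G$, with numbers $\bar n_j,\bar d_i,\bar F_j$. Since the $\lambda_j$ fix $m$, we have $m\in T^*\bar V$.

\begin{lemma}\label{min}
\textup{(1)} $\bar F_l\ge2\bar n_l$ for every $l\ne j_0$ with $n_l\ge2$.

\textup{(2)} Every element of $\fs$ with zero component in $\fsl(E_{j_0})$ acts trivially on $\bar V$.

\textup{(3)} If no node is frozen, then $\fs$ acts trivially on $\bar V$, and $|D|=k-1$.
\end{lemma}

\begin{proof}
(1) For $l\in D$ we have equality by Lemma~\ref{degen}. Let $l\notin D$, and suppose that $\delta=2n_l-\bar F_l>0$. If $\theta_l=0$, then $yx$ has square zero and rank at most $\bar F_l/2<n_l$, so $l$ is degenerate. Hence $\theta_l\ne0$.

For $j\in D$ put $w_j=\sum_{i\ni j,l}d_i/(n_jn_l)$. Then $2\bar n_j\ge w_jn_l$ and $2n_l>\sum w_j\bar n_j$, so $\sum w_j^2<4$. Thus $l$ and the nodes $j\in D$ with $w_j\ne0$ form a Dynkin graph $A_1$, $A_2$, $A_3$ or $D_4$ with center $l$. After renaming some $E_j$, its edges are spaces of homomorphisms. Consider the weights
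\[
\theta=\sum_a\theta_a\omega_a=\theta_l\omega_l,\qquad
\beta=\sum_a(F_a-2n_a)\omega_a=-\delta\omega_l-\sum_{j\ne l}\alpha_j
\]
of this graph. A reflection at a vertex $a$ acts on both by the simple reflection $r_a$. It decreases $\sum n_j$ by the height of $r_a\beta-\beta$.

Let $w=w_0\prod_{j\ne l}r_j$ be the shortest element with $w\omega_l=w_0\omega_l$, where $w_0$ is the longest element. Along a reduced word for $w$ we always reflect at a vertex with $\theta_a\ne0$, so these reflections are allowed. The roots $w\alpha_j$, $j\ne l$, are simple. So $w\beta-\beta$ has the same height as $\delta(\omega_l-w_0\omega_l)$, which is positive. This contradicts minimality.

(2) Taking the invariants of all $\lambda_j$, $j\in D$, in~\eqref{star}, we see that $\bar V\oplus\bar V^*$ and $\bar\fg^{\oplus2}$ differ by a trivial $\fs$-module. We may assume that our element is a cocharacter. It acts on $\bar V$ as some $(h,x)\in\bar\fg\oplus\ft$ with rational eigenvalues. As in~\cite{AVE}, we compare the traces of its square:
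\[
\sum_j(\bar F_j-2\bar n_j)\tr h_j^2+\sum_i\bar d_ix_i^2=0.
\]
By (1) all the terms are nonnegative. So $x=0$, and then $h\in\fg_m=0$.

(3) An element of $\fs$ acting trivially on $\bar V$ is a linear combination of the $\lambda_j$, $j\in D$. These are independent, and $\dim\fs=k-1$.
\end{proof}

For the rest of \S\ref{tensor} no node is frozen. We also assume that our minimal pair was obtained from a pair with a definite Hermitian structure. It thus has a Hermitian structure itself.

\begin{lemma}\label{kron}
Let $\bar n_a=\bar n_b=n\ge2$, and suppose that the summands of $\bar V$ on which both $a$ and $b$ lie form two copies of $\Hom(\bar E_a,\bar E_b)$. If all other summands through $a$ or $b$ have level $0$, then $\bar F_a+\bar F_b\ge4n+2$.
\end{lemma}

\begin{proof}
Otherwise $m$ defines a module over a deformed preprojective algebra of the Kronecker quiver, possibly with one more vertex $\infty$ attached by a single edge. Its dimension vector is $n\delta$ or $n\delta+e_\infty$, where $\delta=(1,1)$. The parameter vanishes on $\delta$ and on $e_\infty$. The module is semisimple, since the orbit of $\GL(E_a)\times\GL(E_b)$ through $m$ is closed.

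Let $p=1-q$, where $q$ is the Tits form. By~\cite[Theorem~1.2]{CB}, the dimension vector $\alpha$ of a simple module satisfies $p(\alpha)>\sum p(\beta_t)$ for every nontrivial decomposition of $\alpha$ into positive roots $\beta_t$ killed by the parameter. Here $p(n\delta)=p(\delta)=1$, $p(n\delta+e_\infty)=n$ and $p(e_\infty)=0$. So our module is not simple. The projection onto a simple summand not supported at $\infty$ is an element of $\fs$ acting nontrivially on $\bar V$. This contradicts Lemma~\ref{min}(3).
\end{proof}

\begin{lemma}\label{disc}
Suppose that two nodes $a,b$ of even dimension lie on the same summand and on no other. Then the forms on $E_a$ and $E_b$ have positive determinants.
\end{lemma}

\begin{proof}
At the node $a$ we have $A=E_b^{\pm1}\otimes W$. So the reflections at $a$ and $b$, in either direction, keep both dimensions even. Thus they were even in the definite pair, where both determinants were positive. If the determinant on $E_b$ is positive, so is that on $A$. Hence the reflection at $a$ preserves the sign of the determinant on $E_a$, and similarly for $b$.
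\end{proof}

\subsection{The dimension count}

\begin{prop}\label{descent}
A rigid pair with a definite Hermitian structure can be taken to an initial pair by dualizations and reflections.
\end{prop}

\begin{proof}
Assume the contrary, and take a minimal pair as in \S\ref{minimal}. A {\em block} is either the set of summands through one degenerate node, or a summand without degenerate nodes. The blocks are disjoint, and $|D|=k-1$. So there is exactly one {\em special} block: either a summand $V_0$ without degenerate nodes, or a {\em double} block of two summands. All other blocks are {\em ordinary}: they consist of one summand, which has level $0$.

Let $L$ be the set of nondegenerate nodes of dimension at least $2$. Put $b_0=d_0$ for $V_0$, and $b_i=\bar d_i/2$ for the other summands. Since $F_j=2\bar n_j$ for $j\in D$, the equality $\dim V=\dim G+1$ reads
\[
\sum_ib_i=\sum_{l\in L}(n_l^2-1)+1.
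\]
For $l\in L$ and $i\ni l$ put $p_{il}=\min(n_l^2,\bar d_i/2)$. Let $e_i=b_i-\sum_lp_{il}$ and $g_l=\sum_ip_{il}-n_l^2$. By Lemma~\ref{min}(1) we have $g_l\ge0$, and
\begin{equation}\label{count}
\sum_ie_i+\sum_{l\in L}(g_l+1)=1.
\end{equation}

{\em Step 1: the summands with $e_i<0$.} The {\em type} of a summand is the list $n_1\ge\dots\ge n_r$ of dimensions of its nodes from $L$. If $r\ge2$, then
\begin{equation}\label{ineq}
(n_1\cdots n_r)^2/4\ge n_1^2+\dots+n_r^2,
\quad\text{unless }r=2\text{ and }n_2=2.
\end{equation}
A summand through a degenerate node has $b_i\ge(n_1\cdots n_r)^2/4$, and it has $e_i\ge0$ if $r\le1$. So $e_i<0$ forces the type $(n,2)$. In an ordinary block we then have $b_i=n^2$ and $e_i=-4$. In a double block with $A=A_1\oplus A_2$ and $A_1$ of type $(n,2)$, the number $\dim A_2$ is even and $e_1=\frac n2\dim A_2-4$.

For $V_0$ we have $e_0\ge0$ if $r\le2$. Let $r\ge3$, and put $a=n_2\cdots n_r$. If $n_1<a/2$, then $n_3\cdots n_r\ge r$, and
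\[
e_0\ge n_1(a-n_1)-\sum_{l\ge2}n_l^2\ge n_2^2(n_3\cdots n_r-r)\ge0.
\]
If $n_1\ge a/2$, then $e_0\ge n_1a/2-\sum_{l\ge2}n_l^2$. By~\eqref{ineq} this is nonnegative unless $r=3$ and $n_3=2$. In that case $e_0=n_2(n_1-n_2)-4$. So the blocks with a negative $e_i$ are the following:

(a) ordinary blocks of type $(n,2)$, with $e_i=-4$;

(b) $V_0$ of type $(n,n,2)$, $(3,2,2)$ or $(4,3,2)$, with $e_0=-4,-2,-1$ respectively;

(c) double blocks of types $(n,2)$ and $(2)$, where $n\in\{2,3\}$, with $e_1=n-4$ and $e_2=0$.

{\em Step 2: there are no such blocks.} Then $|L|\le1$ by~\eqref{count}. Let $L$ be empty. An ordinary block would have $F_j=1$, which is odd. So $k=2$, and the pair is initial.

Let $L=\{l\}$ and $E=E_l$. Then $g_l$ and all the $e_i$ vanish. So there is no $V_0$, and $l$ lies on every summand. The double block has $A=E\oplus E^{\pm1}$, and it alone contributes $n_l^2$ to $\sum_ip_{il}$. Hence $k=2$. The case $A=E\oplus E$ is excluded by Lemma~\ref{kron}. If $A=E\oplus E^*$, the moment map condition at $l$ gives
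\[
yx=\begin{pmatrix}W-c&Q\\ Q'&W^{\mathsf T}+c\end{pmatrix},\qquad c\in\C.
\]
Since $(yx)^2=0$, the element $W\in\fgl(E)$ annihilates $Q$ and $Q'$, so it commutes with $yx$. Any element of $\fgl(E)$ commuting with $yx$ gives an element of $\fs$, so it is zero by Lemma~\ref{min}(3). Thus $W=0$. The levels are then $\mp n_lc$, so $c\ne0$ and $Q'=-c^2Q^{-1}$. It follows that $Q\in E\otimes E$ has a finite stabilizer in $\GL(E)$, hence an open orbit. But $\tr(Q^{-1}Q^{\mathsf T})$ is a nonconstant invariant.

{\em Step 3: there are such blocks.} Form the graph whose edges are the blocks (a) and whose vertices are their nodes from $L$. For a connected component $C$ put
\[
\Phi(C)=\sum_{i\in C}b_i-\sum_{l\in C}(n_l^2-1).
\]
Let $t_l$ be the sum of the $p_{il}$ over the summands not of kind (a) if $l$ is a vertex, and $t_l=g_l+1$ for the other $l\in L$. Then~\eqref{count} becomes
\begin{equation}\label{count2}
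\sum_C\Phi(C)+\sum_{i\text{ not of kind (a)}}e_i+\sum_{l\in L}t_l=1.
\end{equation}

Call a vertex $l$ an {\em end} if it lies on just one edge and this edge has type $(n_l,2)$. By Lemma~\ref{kron}, either $\bar F_l\ge2n_l+2$ or $V_0=E_l^{\pm1}$. In the first case $t_l\ge n_l$. In the second case $t_l\ge n_l/2=e_0$. So for each end we can move the amount $n_l$ from $t_l$ (and $e_0$) to $\Phi(C)$, leaving these terms nonnegative.

After this transfer $\Phi(C)\ge2$, unless $C$ is a single edge of type $(3,2)$, when $\Phi(C)=1$. Indeed, before the transfer a single edge has $\Phi=-2$, and it has two ends if its type is $(2,2)$. Now add the other edges one by one, keeping the graph connected. An edge of type $(n,2)$ adds $1$ to $\Phi$ if it brings a new vertex of dimension $n$, and at least $4$ otherwise. If all of them add $1$, then $C$ is a tree all of whose leaves are ends, and the transfer adds at least $4$.

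Next, let the {\em weight} of a block (b) or (c) be the sum of its $e_i$ and of the $t_l$ over its nodes, after the transfer. Each of these nodes has $p_{il}>n_l$, so $t_l\ge1$. A node lying on both summands of (c) has $t_l\ge4$. Hence the weight is at least $2$, except possibly for $(n,n,2)$, for $(3,2,2)$, and for (c) with $n=2$ and three distinct nodes. In the last two cases it is at least $1$.

Consider the type $(n,n,2)$. For a node $l$ of dimension $n$ on $V_0$ put $\phi_l=\bar F_l-2n$. If $l$ is a vertex, then $t_l\ge n^2-n$. Otherwise $t_l\ge1+\min(n^2,n\phi_l/2)$. By Lemma~\ref{kron}, $\phi_l+\phi_{l'}\ge2$ for any two such nodes. So the weight is at least $2$ if $n\ge3$. For $n=2$ it is at least $1$, and it is at least $2$ when the graph is empty.

By~\eqref{count2} only three possibilities remain.

First, the graph is empty, $V_0$ has type $(3,2,2)$, $L$ consists of its nodes, and all $g_l=0$. The two-dimensional nodes then lie only on $V_0$. By Lemma~\ref{min}(1) the third node lies on an ordinary block. This block has $F_j=3$, which is odd.

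Second, the graph is one edge of type $(3,2)$, and its two-dimensional node $a$ has $t_a=0$. Then $a$ lies on no other summand. The degenerate node of the edge has dimension $4$. By Lemma~\ref{disc} the form on $E_a$ is definite. So $A=\C^3\otimes\C^2$ has nonzero signature, contrary to Lemma~\ref{degen}.

Third, the graph is empty, the double block has $A=(\C^2\otimes\C^2)\oplus\C^2$, and the two nodes of the first summand have $g_l=0$. Then they lie on no other summand, and their forms are definite by Lemma~\ref{disc}. Again $A$ has nonzero signature.
\end{proof}

\begin{cor}\label{tensorcase}
Theorem~\ref{main} holds for tensor modules.
\end{cor}

\begin{proof}
Any sequence of moves from an initial diagram is realized by rigid pairs with Hermitian structures. If it ends in a definite diagram, the module is \'etale by Lemma~\ref{definite}.

Conversely, let $V$ be \'etale, and apply Lemma~\ref{definite} and Proposition~\ref{descent}. Each step can be reversed by dualizations and a reflection at the same node, up to real rescalings of the forms. Such rescalings, and those of $\xi$, do not affect definiteness. Finally, $G_m$ is trivial for an initial pair, and $G_m=G_v$ for $m=(v,d_v\log\Delta)$.
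\end{proof}

\begin{cor}\label{no24}
An \'etale tensor module has no summand $\C^2\otimes\C^4$, formed by two nodes, whose two-dimensional node lies on no other summand.
\end{cor}

\begin{proof}
The polynomial $f$ is a semi-invariant of $\GL(E_j)$. So by Lemma~\ref{basic}(2), $\kappa$ divides $\sum_i\sigma_{ij}d_i/n_j$ for every $j$. Such a summand would give $\kappa\mid4$, so $\kappa$ is even by Lemma~\ref{basic}(4). Then all $F_j$ are even, and moves never change the parity of any $n_j$. But an initial diagram has at most one node of even dimension.
\end{proof}

\section{Other modules}\label{other}

It remains to show that a reducible \'etale module $V$ is a tensor module. Recall that $\kappa\ge2$.

\subsection{Enlarging a simple factor}
Let $H$ be a simple factor of $G$, and let $U$ be a nontrivial irreducible $H$-module occurring in $V$. Suppose that $\fh\ne\fsl(U)$, and put $u=\dim U$. Write $V=(U\otimes M)\oplus V'$, where $H$ acts trivially on $M$ and $U$ does not occur in $V'$. Let $\tilde G=G\times\SL(U)$ act on $V$, the first factor through $M$ and $V'$, and the second through $U$. We embed $G$ into $\tilde G$ as the graph of its action on $U$. Let $V^\flat$ be the space $V$ regarded as a module over the first factor.

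We use the notation of Proposition~\ref{larger}. The functional $\nu$ has only two components, $\nu_U$ on $\fsl(U)$ and $\nu_H=-\nu_U|_\fh$ on $\fh$.

\begin{lemma}\label{untwist}
If $\nu=0$, then $V^\flat$ is \'etale, and $\fm$ is the graph of a homomorphism $\fsl(U)\to\fg$ with zero component in $\fh$.
\end{lemma}

\begin{proof}
We have $\tilde\fg=\fg\oplus\fm$, so $\fm\simeq\fsl(U)$ by the Ozeki--Koszul theorem. Its projection to $\fh$ vanishes for dimension reasons. Its projection to $\fsl(U)$ is nonzero because $\fm\cap\fg=0$, so it is an isomorphism. Now apply Lemma~\ref{basic}(1) to $V^\flat$.
\end{proof}

\begin{prop}\label{onlysp}
If $\nu\ne0$, then $H=\Sp(U)$.
\end{prop}

Assume that $\nu\ne0$ and $H\ne\Sp(U)$. We reach a contradiction in \S\S\ref{withdiv}--\ref{nodiv}. Here $Y$ is a flag variety of $H\times\SL(U)$. Let $\fa$ be the stabilizer of $\nu_U$ in $\fh$. By Proposition~\ref{larger}:

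(i) the $H$-orbit of $\nu$ in $Y$ is open, and $\dim\fa=\dim H-\dim Y$;

(ii) $\fa$ is isomorphic to an ideal of the Levi subalgebra of $Y$, and the dimension of its center is less than the Picard number of $Y$;

(iii) the index of $Y$ is at least $2$.

Since $\fg v=v^\perp$ and $\nu\ne0$, the orbit $\tilde Gv$ is open. Its complement has codimension at least $2$, as $\tilde G$ has no nonconstant invariants. So $\tilde G_v$ is connected and has no nontrivial characters. Let $R$ and $R^+$ be the images of $\tilde G_v$ and $\tilde G_{[v]}$ in $H\times\SL(U)$. Since $G_v$ is finite, $R$ has codimension $\dim H+1$. Also $\nu$ vanishes on $\fr$.

Neither projection of $R$ lies in a proper reductive subgroup. Otherwise $\tilde Gv$ would map to a nontrivial affine homogeneous space, and this map would extend to the fixed point $0\in V$. In particular $R^+$ preserves a proper nonzero subspace of $U$.

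An $R^+$-stable flag in $U$ gives an equivariant map $\pi$ from $\tilde Gv$ to a flag variety $Z$ of $\SL(U)$. This map is constant on lines, so $H$ has an open orbit on $Z$.

\begin{lemma}\label{pull}
Suppose that $Z$ contains an irreducible $H$-stable divisor, of class $\chi$. Then $\nu_H=0$ and $\nu_U=\kappa\chi$. In particular, $Y$ is a quotient of $Z$.
\end{lemma}

\begin{proof}
Equivariant line bundles on $\tilde Gv$ are trivial, and $\pi$ is smooth. So the equation of the divisor pulls back to a reduced homogeneous $G$-invariant polynomial, that is, to $f$. Thus $f$ is invariant under the first factor of $\tilde G$. Now $\nu(X)=\kappa\,d_v\log f(Xv)$. So $\nu_H=0$, and $\nu_U$ restricts to the character $\kappa\chi$ on the stabilizer $\fp$ of $\pi(v)$. This determines $\nu_U$, since it is imaginary on $\mathfrak{su}(U)$.
\end{proof}

\subsection{Grassmannians with an invariant divisor}\label{withdiv}
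Suppose that Lemma~\ref{pull} applies to $Z=\Gr(r,U)$, with a divisor of degree $d$. Up to duality $r\le u/2$. Then $Y=Z$, and $\kappa d=u$ by Proposition~\ref{larger}(3). By (ii), $\fa$ is isomorphic to an ideal of $\fsl_r\oplus\fsl_{u-r}$.

On the other hand, $\fa$ is the generic stabilizer of $H\times\GL_r$ on $U\otimes\C^r$. This is a reduced irreducible prehomogeneous module with a relative invariant, so it is listed in~\cite[\S7]{SK}. For $r=1$ the stabilizer is never $\fsl_{u-1}$. For $r\ge2$ the nonzero stabilizers are $\fso_r\oplus\fso_{u-r}$ and
\[
\fsl_2^{\oplus3},\ \fgl_3,\ \fg_2\oplus\fsl_2,\ \fgl_2,\ \fso_8\quad(r=2);
\qquad \fsl_2,\ \fsl_2^{\oplus2}\quad(r=3).
\]
None of them is such an ideal. So $\fa=0$, and we are in rows 1--3 of Table~\ref{tab}. There $d=u$, equal to $4$, $6$, $10$ respectively. Hence $\kappa=1$, a contradiction.

\subsection{Skew forms and half-spinors}\label{nodiv}
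Thus for each $R^+$-stable subspace, of dimension $r$ say, $\Gr(r,U)$ has an open $H$-orbit and no $H$-stable divisor. By~\cite[\S7, III]{SK}, up to duality we have one of two cases:
\begin{itemize}
\item $H=\SL_n$ with $n\ge5$ odd, $U=\Lambda^2\C^n$, and $r\in\{1,2,u-2,u-1\}$;
\item $H=\Spin_{10}$, $u=16$, and $r\in\{1,15\}$.
\end{itemize}
In both cases $u\ge10$ and $2u+4\le\dim H<3u-1$.

{\em Step 1.} It is impossible that $\nu_H=0$ and $\nu_U$ has an eigenvalue of multiplicity at least $u-2$. Indeed, then $\dim Y\le2u-3$, so $\dim\fa\ge7$ by (i), whereas $\dim\fa\le3$ by (ii).

The $H$-module $S^2U$ is reducible, so $\End(S^2U)/\End(U)$ contains an $H$-invariant. Hence the variety of flags with dimensions $(1,u-1)$ has an $H$-stable divisor. By Lemma~\ref{pull} and the previous paragraph, $R^+$ preserves no such flag.

Let $P$ be the stabilizer of a maximal $R^+$-stable flag. Since $R\subset H\times[P,P]$, we have $\dim\SL(U)/[P,P]\le\dim H+1$. Up to duality this leaves the flags with dimensions $(1)$, $(2)$, $(1,2)$, and also $(2,9)$ for $n=5$. In the last case equality holds, so $R=H\times[P,P]$. Then $\nu_H=0$ and $Y$ is a quotient of $\SL(U)/P$. The proper quotients were excluded above, and $\SL(U)/P$ has index $\gcd(9,8)=1$, contrary to (iii).

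{\em Step 2.} So there is a stable subspace $U_1$ of dimension $1$ or $2$ such that $U/U_1$ is an irreducible $R^+$-module. It is irreducible over $R\supset[R^+,R^+]$ as well. Put $b=\dim U/U_1$. The image of $R$ in $\SL_b$ has codimension at most $\dim H+1-u<2u$. A proper irreducible subgroup of $\SL_b$ has codimension at least $\binom b2-1\ge2u$. So the image is $\SL_b$.

Since $b^2-1>\dim H$, Levi's theorem gives $\fsl(U')\subset\fr$ for a complement $U'$ of $U_1$. This subalgebra generates an ideal $\mathfrak i=\fsl(U')\oplus\Hom(U',C)$ of $\operatorname{Lie}R^+$, with $C\subset U_1$. The subspaces $C$ and $C\oplus U'$ are $R^+$-stable. If $C=0$, then $R$ projects into a proper reductive subgroup of $\SL(U)$. If $0\ne C\ne U_1$, we get a stable flag with dimensions $(1,u-1)$. Hence $C=U_1$.

{\em Step 3.} Let $\dim U_1=2$. Then $H=\SL_n$, and $\bar R=R/\exp\mathfrak i$ is a subgroup of $H\times\SL_2$ of codimension $n+3$ without characters. Its projection to $H$ is proper and not reductive. So it lies in the commutator subgroup $Q$ of a maximal parabolic subgroup. The codimension of $Q$ in $H$ is $n$, or else $n=5$ and it is $7$.

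The variety $(Q\times\SL_2)/\bar R$ is quasi-affine, of dimension $3$ or $1$ respectively. A perfect group cannot act transitively on a quasi-affine curve. In the first case $\SL_{n-1}\subset Q$ acts trivially, because its nontrivial orbits in affine varieties have dimension at least $n-1\ge4$. So $\bar R=Q\times\{1\}$. Thus $(H\times\SL(U))/R$ is open in $(\C^n)^{\pm1}\oplus U\oplus U$, and $H$ has finite general stabilizer there.

But a general pair of skew forms in dimension $n=2q+1$ is fixed by a $2q$-dimensional vector subgroup of $\Hom(\C^q,\C^{q+1})\subset\SL_n$, see~\cite{SK}. Its orbits on vectors and on covectors have dimension at most $q+1<2q$. This is a contradiction.

{\em Step 4.} Let $\dim U_1=1$. Since $\nu_U$ vanishes on $\mathfrak i$, it is a nonzero multiple of the moment map of a vector $\omega\in U_1$. By (i), $[\omega]$ lies in the open $H$-orbit in $\PP(U)$. We bring $\omega$ to its normal form under the compact form of $H$ and scalars.

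For $H=\SL_n$ we have $\omega=\sum_{a=1}^qc_ae_{2a-1}\wedge e_{2a}$ with all $c_a>0$. If two of the $c_a$ coincide, then $\fa$ has an ideal $\fsp_{2t}$ with $t\ge2$, contrary to (ii). So the eigenvalues of $\nu_H$, in monotone order, have multiplicities $(2,\dots,2,1)$. The index of $Y$ divides $\gcd(4,3)=1$, contrary to (iii).

For $H=\Spin_{10}$ we have $\omega=c_1\psi_1+c_2\psi_2$ with $c_1\ge c_2>0$. Here $\psi_1,\psi_2$ are unit vectors of weights $\frac12(1,1,1,1,1)$ and $\frac12(1,-1,-1,-1,-1)$. If $c_1=c_2$, then $\fa$ has an ideal $\fso_7$. The simple ideals of the Levi subalgebra are $\fso_8$ and $\fsl_{15}$, so this contradicts (ii). If $c_1>c_2$, the orbit of $\nu_H$ has anticanonical weight $(8,3,3,3,3)=5\omega_1+6\omega_5$, up to duality. This contradicts (iii), and Proposition~\ref{onlysp} is proved.

\subsection{Symplectic factors}

\begin{lemma}\label{nosp}
Let $V$ be a reducible \'etale module. Suppose that every simple factor of $G$ is of the form $\SL(U)$ or $\Sp(U)$, and acts only through $U$ and $U^*$. Then $V$ is a tensor module.
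\end{lemma}

\begin{proof}
Suppose that there are factors $\Sp(U)$ with $\dim U=2n\ge4$. Let $\tilde G$ be obtained by replacing each of them by $\SL(U)$, and apply Proposition~\ref{larger}. The component $\nu_U$ is a Hermitian operator orthogonal to $\fsp(U)$, so its eigenspaces are symplectic. An eigenspace of dimension $2t$ gives an ideal $\fsp_{2t}$ of $\fg_\nu$. All simple ideals of $\fl$ are of type $A$, so $t=1$.

We now realize $-\nu_U$ by a chain of linear maps, as in~\cite{KP}. For each such $U$ add nodes $E_a=\C^{2a}$ and summands $\Hom(E_a,E_{a+1})$ for $1\le a<n$, where $E_n=U$. This adds $\sum_{a<n}4a(a+1)$ to $\dim V$. It adds the same number $(2n^2-n-1)+\sum_{a<n}(4a^2-1)$ to $\dim G$. Choose injective maps $w_a\colon E_a\to E_{a+1}$, by descending induction, so that
\[
w_{n-1}w_{n-1}^*=c-\nu_U,\qquad w_{a-1}w_{a-1}^*=w_a^*w_a-c_a.
\]
Here $c$ is the largest eigenvalue of $\nu_U$, and $c_a$ is the smallest eigenvalue of $w_a^*w_a$. Then $(v,w)$ is balanced in the new module.

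Consider an element of the compact Lie algebra fixing $(v,w)$. Its component in $\fsl(U)$ preserves the eigenspaces of $\nu_U$ and is traceless on each of them. So this component lies in $\fsp(U)$. As $\fk_v=0$ and the $w_a$ are injective, the element is zero. By Lemma~\ref{basic}(1) we have constructed an \'etale tensor module. Its summand $\Hom(E_1,E_2)$ contradicts Corollary~\ref{no24}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{end}
Let $V$ be reducible and \'etale. As long as there is a pair $(H,U)$ with $\fh\ne\fsl(U)$ and $\nu=0$, replace $V$ by the \'etale module $V^\flat$. The number of irreducible summands grows, so the process stops. By Proposition~\ref{onlysp} and Lemma~\ref{nosp}, it stops at a tensor module. We claim that no step was made.

Otherwise consider the last step, which produces a tensor module $V^\flat\supset U\otimes M$. Here $H=\SL(E_{j_0})$ for some node $j_0$. Choose a basis $u_1,u_2,\dots$ of $U$ and an irreducible summand $M_1$ of $M$. Decompose $V^\flat$ compatibly with this basis, with $V_1=u_1\otimes M_1$ and $V_2=u_2\otimes M_1$. The semisimple algebra $\fm$ fixes the point $m=(v,d_v\log\Delta)$, and $(V^\flat,m)$ is rigid. By Lemma~\ref{untwist}, the matrix $\operatorname{diag}(1,-1,0,\dots,0)\in\fsl(U)$ lifts to an element $(h,x)\in\fs$ with $h_{j_0}=0$ and $x_1\ne x_2$.

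Freeze the node $j_0$, and pass to a minimal pair, always dualizing $V_1$ and $V_2$ together. These two summands remain isomorphic, $h_{j_0}$ remains zero, and $x_1-x_2$ changes at most by a sign. So our element acts nontrivially on $\bar V$, contrary to Lemma~\ref{min}(2).

Thus $V$ itself is a tensor module, and Corollary~\ref{tensorcase} completes the proof. \qed

\end{document}
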